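\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newcommand{\fin}{\operatorname{findim}}
\newcommand{\fidim}{\phi\mathrm{dim}}
\newcommand{\psidim}{\psi\mathrm{dim}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{Igusa-Todorov functions and Schanuel's argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lanzilotta and Mata that the Igusa-Todorov functions of an Artin algebra $A$ vanish on ${}^\bot A$. A single pushout takes the place of stable module theory. The same argument bounds the $\phi$-dimension and the $\psi$-dimension by $\id(A_A)$, computes both for Gorenstein algebras, and applies to locally Gorenstein modules.
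\end{abstract}

\maketitle

\section{Introduction}

The finitistic dimension of an Artin algebra $A$ is the supremum of the finite projective dimensions of its finitely generated modules. To estimate it, Igusa and Todorov \cite{IT} attached to every such module $M$ two integers $\phi(M)\leq\psi(M)$. The first records the stage from which the syzygy operator creates no further linear relations among the summands of $M$. The suprema of these functions satisfy $\fin(A)\leq\fidim(A)\leq\psidim(A)$.

Lanzilotta and Mata \cite{LM} proved that both functions vanish on the class ${}^\bot A$ of modules $M$ with $\Ext^i_A(M,A)=0$ for all $i\geq1$. They pass to the stable category by \cite[Proposition 3.1]{FLM}, and there they apply the theorem of Auslander and Bridger \cite{AB} that the syzygy functor is full and faithful on ${}^\bot A$. Garcia Elsener and Schiffler \cite{GS} treated Gorenstein algebras independently, using the triangulated structure of the stable Cohen-Macaulay category. Recently Alarcon, Gatica and Lanzilotta \cite{AGL} extended the vanishing theorem to locally Gorenstein modules. They too prove that a syzygy functor is full and faithful, by constructing its inverse on stable morphisms.

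The purpose of this note is to show that the stable category can be left out. Two modules with the same syzygy are quotients of one module $E$ by projective submodules. The hypothesis on $\Ext^1$ makes these submodules split off, so the two modules agree up to projective summands. The rest is read off from the definitions of $\phi$ and $\psi$.

The construction of $E$ is Schanuel's classical argument with the arrows reversed, a familiar device in relative homological algebra (see \cite{EJ}). The fact it proves, Lemma \ref{pushout}, is also known: it follows from \cite{AB}, and from the description by Ringel and Zhang \cite{RZ} of an inverse to the syzygy through minimal left approximations. Our contribution is the observation that this one construction suffices for all the upper bounds below. It needs neither stable morphisms nor approximations, only the Krull-Schmidt theorem and the elementary properties of projective covers and $\Ext$.

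Section 2 contains the definitions. In Section 3 we prove the following two results of \cite{LM}, with the lettering used there.

\medskip
\noindent\underline{\bf Theorem A}: For every Artin algebra $A$, $\fidim({}^\bot A)=\psidim({}^\bot A)=0$.

\medskip
\noindent\underline{\bf Corollary B}: If $\id(A_A)=n<\infty$, then $\fin(A)\leq\fidim(A)\leq\psidim(A)\leq n$.

\medskip
Both come from one estimate, so the inequalities of \cite{HLM} comparing the values at $M$ and at $\Omega M$ are not needed either. Section 4 gives the applications, beginning with the following theorem of \cite{LM} and \cite{GS}.

\medskip
\noindent\underline{\bf Theorem C}: If $A$ is Gorenstein and $m$ is the least integer for which it is $m$-Gorenstein, then $\fin(A)=\fidim(A)=\psidim(A)=m$.

\medskip
We also prove both implications of a result of Huard and Lanzilotta \cite{HL}.

\medskip
\noindent\underline{\bf Corollary D}: The Artin algebras with $\fidim(A)=0$ are exactly the selfinjective ones.

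\medskip
We close by recovering the vanishing theorem of \cite{AGL}. No result of the articles cited above is used in the proofs.

\section{Preliminaries}

\subsection{Syzygies and Gorenstein algebras}

Throughout, $A$ is an Artin algebra over a commutative artinian ring $R$, and modules are finitely generated right modules. We write $P(M)$ for the projective cover of $M$ and $\Omega M$ for the kernel of $P(M)\to M$. Both commute with finite direct sums, and dimension shifting gives
\[
\Ext^1_A(\Omega^jM,-)\cong\Ext^{j+1}_A(M,-)\qquad (j\geq0).
\]
The direct summands of finite direct sums of copies of $M$ form the class $\add M$. The usual duality is denoted by $D$. It exchanges injective and projective resolutions, so $\pd D({}_AA)=\id({}_AA)$.

\begin{defi}
The algebra $A$ is \textbf{$n$-Gorenstein} when $\id(A_A)$ and $\id({}_AA)$ are both at most $n$, and \textbf{Gorenstein} when both are finite.
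\end{defi}

\subsection{Igusa-Todorov functions}

Let $K_0$ be the abelian group with a generator $[M]$ for each isomorphism class of modules, subject to $[M\oplus N]=[M]+[N]$ and to $[P]=0$ for $P$ projective. The rule $\Ob[M]=[\Omega M]$ defines an endomorphism of $K_0$. For a module $M$ we consider the subgroup
\[
\langle\add M\rangle=\{[X]-[Y] : X,Y\in\add M\}.
\]

\begin{obs}\label{KS}
By the Krull-Schmidt theorem, $K_0$ is free on the classes of indecomposable nonprojective modules. Hence $[X]=[Y]$ if and only if $X\cong L\oplus U$ and $Y\cong L\oplus V$ for some module $L$ and some projective modules $U$ and $V$. In particular, $[X]=0$ only when $X$ is projective.
\end{obs}

\begin{defi}[\cite{IT}]
For a module $M$, let $\phi(M)$ be the least $l\geq0$ such that $\Ob$ is injective on $\Ob^{\,j}\langle\add M\rangle$ for every $j\geq l$, and let
\[
\psi(M)=\phi(M)+\max\{\pd N : N \text{ is a summand of } \Omega^{\phi(M)}M,\ \pd N<\infty\}.
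\]
The suprema of $\phi$ and $\psi$ over a class $\mathcal C$ are written $\fidim(\mathcal C)$ and $\psidim(\mathcal C)$. For the class of all modules we write $\fidim(A)$ and $\psidim(A)$.
\end{defi}

Here the zero module has projective dimension $0$. The integer $\phi(M)$ exists because the groups $\Ob^{\,j}\langle\add M\rangle$ are free, and their ranks are finite and nonincreasing.

\begin{obs}\label{pd}
If $1\leq d=\pd N<\infty$, then $[\Omega^{d-1}N]$ is a nonzero element of $\ker\Ob$. Thus $\phi(N)\geq d$, and consequently $\fin(A)\leq\fidim(A)\leq\psidim(A)$.
\end{obs}

\section{Vanishing of the Igusa-Todorov functions on ${}^\bot A$}

\begin{lema}\label{pushout}
Suppose that $\Ext^1_A(X,A)=0=\Ext^1_A(Y,A)$. If $[\Omega X]=[\Omega Y]$, then $[X]=[Y]$.
\end{lema}

\begin{proof}
By Remark \ref{KS}, $\Omega X\cong L\oplus U$ and $\Omega Y\cong L\oplus V$ with $U$ and $V$ projective. Setting $K=L\oplus U\oplus V$, $P=P(X)\oplus V$ and $Q=P(Y)\oplus U$, we have exact sequences
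\[
0\to K\xrightarrow{\,f\,}P\to X\to0,\qquad 0\to K\xrightarrow{\,g\,}Q\to Y\to0.
\]
The pushout $E=(P\oplus Q)/\{(f(k),-g(k)):k\in K\}$ therefore lies in exact sequences
\[
0\to Q\to E\to X\to0,\qquad 0\to P\to E\to Y\to0.
\]
Since $P,Q\in\add A$, we have $\Ext^1_A(X,Q)=0=\Ext^1_A(Y,P)$, and both sequences split. So $X\oplus Q\cong E\cong Y\oplus P$, and $[X]=[Y]$.
\end{proof}

\begin{prop}\label{bound}
Let $n\geq0$. If $\Ext^i_A(M,A)=0$ for all $i>n$, then $\phi(M)\leq\psi(M)\leq n$.
\end{prop}

\begin{proof}
For $j\geq n$ we have $\Ext^1_A(\Omega^jM,A)\cong\Ext^{j+1}_A(M,A)=0$. Lemma \ref{pushout} then applies to all $X,Y\in\add\Omega^jM$, and it says that
\begin{equation}\label{inj}
\Ob \text{ is injective on } \langle\add\Omega^jM\rangle \text{ for every } j\geq n.
\end{equation}
This group contains $\Ob^{\,j}\langle\add M\rangle$, so $l=\phi(M)$ is at most $n$.

Now let $N$ be a summand of $\Omega^lM$ with $\pd N=d<\infty$. If $l+d>n$, then $d\geq1$, and $[\Omega^{d-1}N]$ is a nonzero element of $\langle\add\Omega^{l+d-1}M\rangle$ killed by $\Ob$. This contradicts \eqref{inj}. Hence $l+d\leq n$ for every such $N$, that is, $\psi(M)\leq n$.
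\end{proof}

\begin{teo}[Theorem A]\label{A}
For every Artin algebra $A$, $\fidim({}^\bot A)=\psidim({}^\bot A)=0$.
\end{teo}

\begin{proof}
This is the case $n=0$ of Proposition \ref{bound}.
\end{proof}

\begin{coro}[Corollary B]\label{B}
If $\id(A_A)=n<\infty$, then
\[
\fin(A)\leq\fidim(A)\leq\psidim(A)\leq n.
\]
\end{coro}

\begin{proof}
Every module satisfies the hypothesis of Proposition \ref{bound}. The first two inequalities are in Remark \ref{pd}.
\end{proof}

\section{Applications to Gorenstein algebras and locally Gorenstein modules}

\subsection{Gorenstein algebras}

The two selfinjective dimensions of a Gorenstein algebra are equal, by a theorem of Zaks \cite{Z}. We need not assume this, since it comes out of the next proof.

\begin{teo}[Theorem C]\label{C}
If $A$ is Gorenstein and $m$ is the least integer for which it is $m$-Gorenstein, then
\[
\fin(A)=\fidim(A)=\psidim(A)=m<\infty.
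\]
The three dimensions of $A^{op}$ are also equal to $m$.
\end{teo}

\begin{proof}
Put $r=\id(A_A)$ and $s=\id({}_AA)$, so that $m=\max\{r,s\}$. The right module $D({}_AA)$ has finite projective dimension $s$. Together with Corollary \ref{B}, this gives
\[
s\leq\fin(A)\leq\fidim(A)\leq\psidim(A)\leq r.
\]
The same chain for $A^{op}$ begins with $r$ and ends with $s$. Hence $r=s=m$, and both chains consist of equalities.
\end{proof}

\subsection{Selfinjective algebras}

An algebra with $\fidim(A)=0$ is not known in advance to be Gorenstein, so one half of Corollary D needs its own argument. The idea of testing $\phi$ on a nonsplit sequence that starts with a projective module comes from \cite{HL}.

\begin{coro}[Corollary D]
The Artin algebras with $\fidim(A)=0$ are exactly the selfinjective ones.
\end{coro}

\begin{proof}
If $A_A$ is injective, then $\fidim(A)=0$ by Corollary \ref{B}. Otherwise Baer's criterion provides a nonsplit exact sequence $0\to A\to E\to M\to0$ with $M$ cyclic. The horseshoe lemma gives an exact sequence $0\to\Omega M\to A\oplus P(M)\to E\to0$, so $[\Omega E]=[\Omega M]$ by Schanuel's lemma. In the exact sequence
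\[
\Hom_A(A,A)\to\Ext^1_A(M,A)\to\Ext^1_A(E,A)\to0
\]
the first map sends the identity to the class of our extension, which is nonzero. Thus $\Ext^1_A(E,A)$ has smaller length over $R$ than $\Ext^1_A(M,A)$, and $[E]\neq[M]$ by Remark \ref{KS}. So $\Ob$ is not injective on $\langle\add(E\oplus M)\rangle$, and $\phi(E\oplus M)\geq1$.
\end{proof}

\subsection{Locally Gorenstein modules}

Let $P_j=P(\Omega^jM)$ be the terms of the minimal projective resolution of $M$. Following \cite{AGL}, the module $M$ is \textbf{locally Gorenstein} if $\Ext^i_A(M,P_j)=0$ for all $i\geq1$ and $j\geq0$. This class contains ${}^\bot A$, and with it the Gorenstein projective modules. To reach it we only have to note which projective modules occur in the pushout.

\begin{coro}
Let $n\geq0$. If $\Ext^{j+1}_A(M,P_j\oplus P_{j+1})=0$ for all $j\geq n$, then $\phi(M)\leq\psi(M)\leq n$. In particular, as shown in \cite{AGL}, both functions vanish on locally Gorenstein modules.
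\end{coro}

\begin{proof}
Let $j\geq n$, and let $X,Y\in\add\Omega^jM$ satisfy $[\Omega X]=[\Omega Y]$. We keep the notation of the proof of Lemma \ref{pushout}. The covers $P(X)$ and $P(Y)$ lie in $\add P_j$. The modules $U$ and $V$ are projective and lie in $\add\Omega^{j+1}M$, so they lie in $\add P_{j+1}$. Hence $P,Q\in\add(P_j\oplus P_{j+1})$, and dimension shifting gives $\Ext^1_A(X,Q)=0=\Ext^1_A(Y,P)$. The two sequences with middle term $E$ split as before, so $[X]=[Y]$. This proves \eqref{inj}, which is all that the rest of the proof of Proposition \ref{bound} uses.
\end{proof}

\end{document}
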